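\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\prr}[1]{(\!(#1)\!)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\numberwithin{equation}{section}

\begin{document}
\title[Quaternionic lattices and fake quadrics]{Quaternionic Lattices with Few Vertices\\ and a Classification of Uniformized Fake Quadrics\\ in Positive Characteristic}
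\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible lattices in products of groups $\PGL_2$ over local fields of positive characteristic that uniformize a fake product of projective lines. There are eleven, all of rank $2$ and in characteristic $2$ or $3$. Two of them were known. In each case we decide whether the Picard scheme is reduced. We also show that $\PGL_2(\bF_q\prr t)^n$ contains a vertex-transitive irreducible lattice if and only if $n\le q$, and determine when a torsion-free irreducible lattice can have the least possible number of vertices.
\end{abstract}

\tableofcontents

\section{Introduction}
We study quaternionic lattices that are extremal both as groups acting on trees and as uniformizing groups of algebraic varieties. Let $T_{q+1}$ be the tree of valency $q+1$. A torsion-free lattice with $N$ orbits on the vertices of $T_{q+1}^n$ has $N(q+1)^n/2^n$ orbits on the $n$-cubes. The least conceivable value of $N$ is therefore $1$ for odd $q$ and $2^n$ for even $q$. Rungtanapirom \cite{Ru} found an irreducible lattice attaining this value for $q=n=2$, and used it to uniformize a fake quadric in characteristic $2$. We replace both existence theorems by classifications.

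\begin{thmABC}[see \S\ref{sec:few}]\label{A}
Let $q$ be a prime power and $n\ge2$, and consider irreducible lattices in $\PGL_2(\bF_q\prr t)^n$ acting on $T_{q+1}^n$.
\begin{enumerate}
\item A vertex-transitive one exists if and only if $n\le q$. There is then a simply transitive one.
\item For even $q$, a torsion-free one with $2^n$ orbits of vertices exists if and only if $n\le q$.
\item For odd $q$, a torsion-free one with one orbit of vertices exists if and only if $n\le q-1$.
\end{enumerate}
\end{thmABC}

Now let $K_1,\dots,K_n$, $n\ge2$, be local fields of characteristic $p>0$, embedded continuously in a local field $L$. Let $\Omega$ be the product over $L$ of their Drinfeld upper half planes. If an irreducible cocompact lattice $\Gamma\le\prod\PGL_2(K_i)$ acts freely on $\Omega$, then $X_\Gamma=\Gamma\backslash\Omega$ is a smooth projective variety. Such a lattice may have torsion. As in \cite{Ru}, a \textbf{fake quadric} is a minimal surface of general type with $\mathrm c_1^2=8$, $\mathrm c_2=4$ and trivial Albanese variety. An \textbf{equivalence} of lattices is a composite of conjugations, isomorphisms of local fields and permutations of the factors.

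\begin{thmABC}[see \S\S\ref{sec:alg}--\ref{sec:pic}]\label{B}
Up to equivalence, there are exactly eleven irreducible cocompact lattices $\Gamma\le\prod\PGL_2(K_i)$ that act freely on $\Omega$ and for which $X_\Gamma$ has the Euler number $2^n$ of $(\bP^1)^n$. For all of them $n=2$ and $X_\Gamma$ is a fake quadric:
\begin{center}
\begin{tabular}{ccccl}
$p$ & $K_1$ & $K_2$ & lattices & $h^1(\cO)=p_g$\\ \hline
$2$ & $\bF_2\prr t$ & $\bF_2\prr t$ & $1$ & $0$\\
$2$ & $\bF_2\prr t$ & $\bF_4\prr t$ & $1$ & $0$\\
$3$ & $\bF_3\prr t$ & $\bF_3\prr t$ & $9$ & $0$ (five times), $1$ (three times), $2$ (once)
\end{tabular}
\end{center}
Each row is one commensurability class. Only two of the lattices are torsion-free: that of \cite{Ru} in the first row, and that of Stix and Vdovina \cite{SV}, which has $h^1(\cO)=2$.
\end{thmABC}

The Picard scheme of $X_\Gamma$ is reduced exactly when $h^1(\cO)=0$. So the first row answers the question left open at the end of \cite{Ru}. When $K_1=K_2=K$ inside $L$, a lattice may also interchange the two factors of $\Omega$. This produces one further commensurability class and no further characteristic.

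\begin{thmABC}[see \S\ref{sec:swap}]\label{C}
Let $\Gamma\le\PGL_2(K)\wr\bZ/2\bZ$, and suppose that $\Gamma^0=\Gamma\cap\PGL_2(K)^2$ is an irreducible cocompact lattice of index $2$ in $\Gamma$. If $\Gamma$ acts freely on $\Omega$ with a fake quadric as quotient, then, up to equivalence, $\Gamma^0$ belongs to the first or third class of Theorem~\ref{B}, or to the class of $\{0,\infty\}$-arithmetic lattices in the quaternion algebra over $\bF_3(z)$ ramified at $z-1$ and $z^2+1$. The last class does occur.
\end{thmABC}

We do not list the individual lattices in Theorem~\ref{C}, and we do not treat reducible lattices. Theorem~\ref{B} counts lattices; the surfaces may also depend on the embeddings $K_i\to L$.

\smallskip

Stix and Vdovina \cite{SV} constructed simply transitive lattices for odd $q$ and $n=2$. Rungtanapirom, Stix and Vdovina \cite{RSV} extended this to all $q$ and $n\le q-1$, which gives the existence statements of Theorem~\ref{A} in that range. What Theorem~\ref{A} adds is the case $n=q$ and all the non-existence statements. Further simply transitive families are due to Mendel and Yu \cite{MY} over number fields and, as reported in \cite{MV}, to Vast.

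\smallskip

The construction of $X_\Gamma$ follows Mumford's fake projective plane \cite{Mu}. Allcock and Kato \cite{AK} showed that lattices with torsion can be used in it. The work closest to Theorems~\ref{B} and~\ref{C} is that of Mendel and Vdovina \cite{MV}, who classify the irreducible $p$-adically uniformized fake quadrics in characteristic $0$, including the lattices that interchange the factors. They use machine computation and the complex census of Linowitz, Stover and Voight \cite{LSV}, neither of which enters here. They find $p=3$ and $p=5$, whereas positive characteristic gives $p=2$ and $p=3$. Over the complex numbers there are fake $(\bP^1)^4$, by D\v zambi\'c \cite{Dz}; Theorem~\ref{B} shows that irreducible lattices give no analogue over $\Omega$.

\subsection*{Proof of Theorem \ref{B} (sketch)}
As in \cite{PY,LSV,Dz}, we place $\Gamma$ in the normalizer $M$ of an order and use that the index given by the volume formula is an integer. This forces a rational function field and leaves few quaternion algebras. Most are excluded by counting fixed points of involutions, a count made for complex fake quadrics in \cite{DR}. In the three surviving cases $[M:\Gamma]=8$, and we find by hand all the relevant actions of $M$ on eight points.

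\subsection*{Outline}
Section~\ref{sec:arith} treats covolumes and proves Theorem~\ref{A}. Section~\ref{sec:geom} computes the invariants of $X_\Gamma$. Section~\ref{sec:class} proves Theorems~\ref{B} and~\ref{C}.

\subsection*{Notation and Terminology}
We write $F$ for a global function field of genus $g$ with constant field $\bF_r$ of characteristic $p$. A place $v$ has completion $F_v$, residue cardinality $q_v$ and Bruhat--Tits tree $\cT_v$. Places of degree $1$ and $2$ are called \textbf{rational} and \textbf{quadratic}. The quadratic place of $\bF_2(z)$ is denoted by $\zeta$. For a quaternion algebra $D$ over $F$, the class of $x\in D^\times$ in $G=D^\times/F^\times$ is $[x]$. A free action on $\Omega$ means a free action on geometric points.

\section{Quaternionic arithmetic lattices}\label{sec:arith}
\subsection{Normalizers of orders}
Let $D$ be a quaternion division algebra over $F$ with ramification set $R$, so that $|R|\geq 2$ is even. Let $S$ and $U$ be disjoint finite sets of places outside $R$, with $|S|=n\ge2$, and put $T=R\cup S\cup U$. Let $\fO$ be an Eichler order of squarefree level $U$ over the ring of $S$-integers. We write $M\le G$ for its normalizer and $M^1$ for the image in $G$ of its norm one group $\fO^1$. These are irreducible cocompact lattices in $\prod_{v\in S}\PGL_2(F_v)$, acting on $\cT=\prod_{v\in S}\cT_v$.

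\begin{prop}\label{prop:arith}
Every irreducible cocompact lattice $\Gamma\le\prod\PGL_2(K_i)$ is equivalent to a subgroup of finite index in some $M$. If $\Gamma$ preserves an edge of $\cT_w$ for some $w\notin R\cup S$, one can arrange $w\in U$. An equivalence between two such subgroups is induced by a ring isomorphism of the quaternion algebras that matches the sets $S$.
\end{prop}
\begin{proof}
By the arithmeticity theorem (\cite[Ch.~IX, Thm.~1.11]{Ma}, \cite{Ve}), we may assume that $\Gamma$ is commensurable with some $M^1$. By strong approximation, a subgroup of finite index in $\fO^1$ has open closure in $\prod_{w\notin S}\fO_w^1$. Its traces therefore generate $F$, and it generates $D$ as a skew field. Hence an equivalence that carries a subgroup of finite index in $M^1$ into another such group restricts, on every factor, to one and the same ring isomorphism of the algebras. This proves the last assertion. Applied to conjugation by an element of $\Gamma$, it gives $\Gamma\le G$ by the Skolem--Noether theorem.

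For $w\notin R\cup S$ the group $\Gamma$ is bounded in $\PGL_2(F_w)$, so it preserves a vertex or an edge of $\cT_w$. Being finitely generated, it fixes the vertex of a given order for almost all $w$. These vertices and edges define $\fO$.
\end{proof}

Let $\Sel\le F^\times/F^{\times2}$ consist of the classes with even valuation outside $T$. Let $h$ be the order of the $2$-torsion subgroup of the class group of the $T$-integers. Then $h\le 2\cdot4^g$, and $h=1$ if $g=0$ and $T$ contains a rational place. We use two standard consequences of the norm theorem and strong approximation \cite[Ch.~III]{Vi}. First, the reduced norm induces an isomorphism
\begin{equation}\label{eq:sel}
M/M^1\cong\Sel,\qquad\text{where}\quad |\Sel|=2^{|T|-1}\,|\mu_2(F)|\,h .
\end{equation}
Second, if $h=1$, all Eichler orders of level $U$ are conjugate. In that case a finite subgroup of $G$ is conjugate into $M$ as soon as it fixes a vertex of $\cT_w$ for $w\notin T$ and preserves an edge of $\cT_w$ for $w\in U$.

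\subsection{Covolumes}
For $\Gamma\le M$ of finite index, put
\[
N(\Gamma)=\sum_{x}\frac1{|\Gamma_x|},\qquad \chi(\Gamma)=N(\Gamma)\prod_{v\in S}\frac{1-q_v}2,
\]
where $x$ runs over the orbits of vertices of $\cT$. Both quantities are multiplied by the index on passing to a subgroup. Let $P\in1+X\bZ[X]$ be the numerator of the zeta function of $F$, so that $\zeta_F(-1)=P(r)/((r-1)(r^2-1))$. Prasad's formula \cite[Thm.~3.7]{Pr} (compare \cite[\S2.4]{RSV}) gives
\[
N(M^1)=2^n|\mu_2(F)|\,\zeta_F(-1)\prod_{v\in R}(q_v-1)\prod_{v\in U}(q_v+1).
\]
Together with \eqref{eq:sel} this becomes
\begin{equation}\label{eq:mass}
\frac1{N(M)}=\frac{2h(r+1)}{P(r)\,B},\qquad B=\Bigl(\frac2{r-1}\Bigr)^2\prod_{v\in R}\frac{q_v-1}2\prod_{v\in U}\frac{q_v+1}2 .
\end{equation}
For odd $p$ the number $B$ is an integer. For $p=2$ it is an odd integer divided by a power of $2$.

\begin{lem}\label{lem:genus}
Suppose that $p=2$ and $1/N(M)\in\bZ[\frac12]$, or that $p$ is odd and $2/N(M)\in\bZ$. Then $F=\bF_r(z)$.
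\end{lem}
\begin{proof}
Suppose $g\ge1$. We have $P(r)\equiv1\pmod r$, and Weil's theorem gives
\[
(r^{3/2}-1)^{2g}\le P(r)\le(r^{3/2}+1)^{2g}.
\]
If $p=2$, then $P(r)$ is odd and so divides $r+1$. But $(r^{3/2}-1)^2>r+1$.

If $p$ is odd, then $P(r)$ divides $4h(r+1)$, so $P(r)\le8(r+1)4^g$. For $r\ge7$ this contradicts $(r^{3/2}-1)^2>32(r+1)$. For $r=5$ it forces $g=1$ and $103<P(5)<149$. As $P(5)$ has the form $2^k$ or $3\cdot2^k$, we get $P(5)=128\not\equiv1\pmod5$. For $r=3$, the number $P(3)$ is a power of $4$ with $16^g<P(3)\le32\cdot4^g$. So $g=1$ and $P(3)=64$, which exceeds the upper bound.
\end{proof}

\subsection{The algebra ramified at $0$ and $\infty$}\label{sec:skew}
We recall the model of \cite[\S2]{RSV}. Let $F=\bF_r(z)$, $R=\{0,\infty\}$ and $U=\emptyset$. Then $D$ is the skew field of fractions of
\[
\bF_{r^2}[\Pi,\Pi^{-1}],\qquad \Pi\alpha=\bar\alpha\Pi,\quad \Pi^2=z .
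\]
This ring is a maximal order away from $R$. It defines $M$ and a vertex $o\in\cT$. Its units are the monomials, so the stabilizer of $o$ is the dihedral group $\Delta$ of order $2(r+1)$ formed by their classes. By \eqref{eq:mass} we have $N(M)=1/|\Delta|$, so $M$ is vertex-transitive. Hence $M$ is generated by $\Delta$ and any set of elements moving $o$ to all its neighbours.

Taking the lowest or the highest term of a polynomial in $\Pi$ defines retractions
\[
\pi_0,\pi_\infty\colon M\longrightarrow\Delta,
\]
whose kernels embed in pro-$p$ groups. A polynomial whose reduced norm is the irreducible polynomial of $v\in S$ moves $o$ to a neighbour in direction $v$. Distinct elements of $\ker\pi_0$ move $o$ to distinct vertices. For a rational place $z=\lambda$, the $r+1$ neighbours are thus reached by the elements $[1+\alpha\Pi]$ with $\alpha\bar\alpha=\lambda^{-1}$, which are conjugate under $\Delta$.

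\subsection{Lattices with few vertices}\label{sec:few}
\begin{proof}[Proof of Theorem \ref{A}]
\emph{The bound $n\le q$.} Let $\Gamma\le M$ have index $m$. If $\Gamma$ is vertex-transitive, then $1/N(M)=m|\Gamma_x|$. If $q$ is even and $N(\Gamma)=2^n$, then $1/N(M)=m/2^n$. In both cases $F=\bF_r(z)$ by Lemma~\ref{lem:genus}. Write $q=r^e$. If $e\ge2$, there are at most $q/e\le q-1$ places of degree $e$, and we are done. So let $e=1$. Then $h=1$, and the numerator of $B$ divides $2(r+1)$. If $R$ had no rational place, this numerator would be at least $(r+1)^2$. So $S$ misses a rational place, and $n\le q$.

\emph{Existence.} Let $F=\bF_q(z)$, $U=\emptyset$ and $R=\{\infty,\fp\}$ with $\fp$ quadratic. Let $S$ consist of any $n\le q$ finite rational places. Then $N(M)=\frac12$. The elements whose norm has even valuation at $\fp$ form a subgroup $\Lambda$ of index $2$, so $N(\Lambda)=1$.

Let $[x]\in\Lambda$ fix a vertex. Then $\nrd(x)$ has even valuation at all finite places, and we may scale $x$ so that $\nrd(x)\in\bF_q^\times$. Now $x$ is integral at every place, hence algebraic over $\bF_q$. The field $\bF_{q^2}F$ does not embed in $D$, because $\fp$ splits in it. So $[x]=1$, and $\Lambda$ is simply transitive. This proves (1).

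The group $M^1\le\Lambda$ inverts no edge of any $\cT_v$. Its finite subgroups therefore fix vertices, and are trivial. For even $q$ it has index $2^{n+1}$ in $M$, so $N(M^1)=2^n$. This proves (2). For odd $q$ and $n\le q-1$, the lattice required in (3) is that of \cite{RSV}, namely $\ker\pi_0$ in \S\ref{sec:skew}.

\emph{The case $n=q$ odd.} Suppose $N(\Gamma)=1$. By the first step $e=1$, and we may assume that $S$ consists of all finite rational places and $\infty\in R$. The divisibility $B\mid2(q+1)$ then forces $U=\emptyset$ and $R=\{\infty,\fp\}$ with $\fp$ quadratic. Hence $[M:\Gamma]=2$.

Let $f$ be the monic polynomial of $\fp$. The quadratic character sum of $f$ over $\bF_q$ is $-1$, so some $f(\lambda)$ is a non-square. The quaternion algebra $(f(\lambda)f(z),\,z-\lambda)$ ramifies at $\fp$ and at no other finite place, so it is $D$. Its standard generators generate and normalize a maximal order at each place outside $T$. Hence $M$ contains a Klein four-group, and $\Gamma$ has torsion.
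\end{proof}

\section{The uniformized varieties}\label{sec:geom}
\subsection{Elliptic elements}
We call $\gamma\ne1$ in $M$ \textbf{elliptic} if it has a fixed point in $\Omega$. A subgroup $\Gamma$ acts freely on $\Omega$ if and only if no elliptic element has a fixed point on $M/\Gamma$. For freeness in characteristic $0$, compare \cite{AK,MV}.

\begin{lem}\label{lem:ell}
Let $1\neq[x]\in M$.
\begin{enumerate}
\item If $[x]$ has finite order greater than $2$, this order divides $r+1$ and $F(x)=\bF_{r^2}F$.
\item $[x]$ is elliptic if and only if it has finite order and no place of $S$ splits in $F(x)$. For $p=2$, every involution is elliptic.
\end{enumerate}
\end{lem}
\begin{proof}
If $[x]$ has finite order, then $x/\bar x$ is a root of unity of norm $1$. If it lies in $F$, it is $\pm1$ and $x^2\in F$. Otherwise it generates $F(x)$ and has order dividing $r+1$. This gives (1).

An elliptic element fixes a point of $\cT$ and so has finite order. The fixed points of $x$ on $\bP^1$ are its eigenlines, which are $F_v$-rational exactly when $v$ splits in $F(x)$. For $p=2$ and $x^2\in F$, the extension $F(x)/F$ is inseparable, and no place splits.
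\end{proof}

\subsection{Computing the numerical invariants}
The construction and part (1) below follow \cite{SV} and \cite[\S4]{Ru}, where $\Gamma$ is torsion-free and $K_1=K_2$.

\begin{prop}\label{prop:inv}
Let $\Gamma\le M$ be of finite index and act freely on $\Omega$. Then $X_\Gamma$ is a smooth, projective, geometrically connected variety with ample canonical bundle. Moreover:
\begin{enumerate}
\item $\chi(\cO)=\chi(\Gamma)$ and $\mathrm c_n=2^n\chi(\Gamma)$. If $n=2$, then $\mathrm c_1^2=8\chi(\Gamma)$.
\item $H^0(X_\Gamma,\Omega^1)=0$, and the Albanese variety is trivial.
\item If $\Gamma$ has a torsion-free normal subgroup of finite index prime to $p$, then $h^1(\cO)=\dim\Hom(\Gamma,\bF_p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Base change the semistable formal models of the half planes to the valuation ring of $L$, and take their product. Its special fibre is $Y=\prod_{v\in S}Y_v$, where $Y_v$ is a tree of projective lines over the residue field $\kappa$, with dual graph $\cT_v$. Let $\omega_v$ be the pull-back of the dualizing sheaf of the factor $v$. On each component $(\bP^1)^n$ of $Y$, it has degree $q_v-1$ in direction $v$ and is trivial in the other directions.

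By residual finiteness, $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index whose non-trivial elements move every vertex a large distance. The quotient by $\Gamma'$ is a proper flat formal scheme on which $\bigotimes\omega_v$ is ample. So it algebraizes. Its generic fibre $X_{\Gamma'}$ is smooth with $\Omega^1=\bigoplus\omega_v$, and it is geometrically connected because the special fibre is geometrically connected and reduced. Then $X_\Gamma$ is the \'etale quotient of $X_{\Gamma'}$ by $\Gamma/\Gamma'$. It suffices to prove (1) and (2) for $\Gamma'$.

(1) We compute intersection numbers on the special fibre, which has $N(\Gamma')$ components. The product of all the $\omega_v$ is $N(\Gamma')\prod(q_v-1)$, and monomials with a repeated factor vanish. This gives the Chern numbers, and Riemann--Roch gives $\chi(\cO)$.

(2) By semicontinuity it suffices to show that $H^0(Y,\omega_v)^{\Gamma'}=H^0(Y_v,\omega_{Y_v})^{\Gamma'}$ vanishes. A section of $\omega_{Y_v}$ is determined by its residues, which form a $\kappa$-valued function on the oriented edges of $\cT_v$ with sum zero at every vertex. By strong approximation, the closure of the projection of $\Gamma'$ contains the image of $\SL_2(F_v)$. An invariant section thus has the same residue $\lambda$ on all edges leaving a given vertex. From $(q_v+1)\lambda=0$ we get $\lambda=0$. Finally, the regular $1$-forms on the Albanese variety inject into $H^0(\Omega^1)$ by \cite{Ig}.

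(3) First let $\Gamma$ be torsion-free. It then acts freely on $Y$, and $X_\Gamma$ has a projective flat model with special fibre $\Gamma\backslash Y$. The resolution of $\cO_Y$ by the structure sheaves of the closed strata identifies $H^*(Y,\cO)$ with the cellular cohomology of the contractible complex $\cT$. Hence $H^1(\Gamma\backslash Y,\cO)=\Hom(\Gamma,\kappa)$, and semicontinuity gives $h^1(\cO)\le\dim\Hom(\Gamma,\bF_p)$. On the other hand, the covers of $X_\Gamma$ defined by subgroups are geometrically connected. So Artin--Schreier theory gives a natural injection
\[
\Hom(\Gamma,\bF_p)\otimes\bar L\longrightarrow H^1(X_{\Gamma,\bar L},\cO),
\]
which must be bijective. In general, apply this to the normal subgroup and take invariants under the quotient, whose order is prime to $p$.
\end{proof}

\section{Classification of the lattices}\label{sec:class}
By Propositions~\ref{prop:arith} and~\ref{prop:inv}, Theorem~\ref{B} concerns the freely acting subgroups $\Gamma\le M$ with $\chi(\Gamma)=1$. For Theorem~\ref{C} we also need those with $n=2$ and $\chi(\Gamma)=2$. Throughout, $m=[M:\Gamma]$.

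\subsection{The possible algebras}\label{sec:alg}
\begin{lem}\label{lem:invol}
Let $p$ be odd and $F=\bF_r(z)$. Suppose that $T$ contains a rational place and that $\Gamma$ acts freely on $\Omega$.
\begin{enumerate}
\item Let $f\in\Sel$ be a non-square at each place of $R\cup S$, and either a square or of odd valuation at each place of $U$. Then $M$ contains an elliptic involution $[x]$ with $x^2=f$.
\item $m$ is even.
\item If $m=n=2$ and $T$ has odd total degree, then $T$ has at most $2\chi(\Gamma)$ rational places.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The field $F(\sqrt f)$ embeds in $D$. The element $[\sqrt f]$ fixes a vertex of $\cT_w$ for $w\notin T$. For $w\in U$ it fixes an apartment or inverts an edge. As $h=1$, it is conjugate into $M$.

(2) If $T$ has even degree, take $f$ with odd valuation exactly on $T$. If the degree is odd and $v\in T$ is rational, take $f_v$ with odd valuation exactly on $T\setminus\{v\}$, and scale it by a constant to meet the condition at $v$. In both cases we obtain an involution without fixed points on $M/\Gamma$.

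(3) The group $M/\Gamma$ is generated by an involution $\iota$ of $X_\Gamma$. Its fixed points come from elliptic involutions in $M$, so $\iota$ acts as $-1$ on their tangent spaces. Since $b_1=b_3=0$, the Lefschetz formula bounds their number by $b_0+b_2+b_4=4\chi(\Gamma)$.

Stabilizers in $M$ of points of $\Omega$ have order at most $2$. The involutions belonging to different $f_v$ are not conjugate, so they give different fixed points of $\iota$. Each such involution $[x]$ has four fixed points in $\Omega$. An element of $\Gamma$ carrying one of them to another normalizes $F(x)$. It therefore preserves the eigenlines of $x$ in both factors, or exchanges them in both. So each $f_v$ gives at least two fixed points of $\iota$.
\end{proof}

\begin{prop}\label{prop:alg}
Let $\Gamma$ act freely on $\Omega$, and put $\chi=\chi(\Gamma)$. Suppose that $\chi=1$, or that $\chi=n=2$. Then $n=2$, $F=\bF_r(z)$, and one of the following holds:
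\begin{enumerate}
\item $r=2$, $R\cup S=\{0,1,\infty,\zeta\}$, $U=\emptyset$ and $m=8\chi$;
\item $r=3$, $R\cup S=\{0,1,-1,\infty\}$, $U=\emptyset$ and $m=8\chi$;
\item $r=3$, $\chi=2$, and $R\cup S$ consists of three rational places and a quadratic one.
\end{enumerate}
\end{prop}
\begin{proof}
As $\chi>0$, both $n$ and $|R\cup S|\ge4$ are even. We have $1/N(M)=(m/\chi)\prod_{v\in S}(q_v-1)/2$, so Lemma~\ref{lem:genus} applies. Then \eqref{eq:mass} reads
\begin{equation}\label{eq:index}
m\prod_{v\in R\cup S}\frac{q_v-1}2\prod_{v\in U}\frac{q_v+1}2=\chi h\,\frac{(r-1)^2(r+1)}2,\qquad h\le2 .
\end{equation}

Let $p=2$. Then $\prod_{R\cup S}(q_v-1)\prod_U(q_v+1)$ divides $(r-1)^2(r+1)$. Hence $(r-1)^2\mid r+1$, so $r=2$ and the product divides $3$. This gives (1).

Let $p$ be odd. If $T$ had no rational place, the left side of \eqref{eq:index} would be at least $((r^2-1)/2)^4$, which is too large. So $h=1$, and $m$ is even by Lemma~\ref{lem:invol}. Writing $r-1=2k$, we get $k^2\mid8(k+1)$, so $r$ is $3$ or $5$.

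For $r=3$ the right side is $8\chi$. A place of $R\cup S$ must be rational or quadratic, and contributes $1$ or $4$ respectively. A place of $U$ must be rational, and contributes $2$. As $m$ is even, there is at most one quadratic place, so $|R\cup S|=4$. If all four places are rational, we have (2). Otherwise we have (3), or else $\chi=1$, $m=2$ and $U=\emptyset$. The last case contradicts Lemma~\ref{lem:invol}(3).

For $r=5$ the right side is $48\chi$. As $m$ is even, $\chi=2$ and $R\cup S$ consists of four rational places. Either $m=2$ and $U$ is one further rational place, or $m=6$ and $U=\emptyset$. The first case contradicts Lemma~\ref{lem:invol}(3). In the second case we may take $R=\{0,\infty\}$. By \S\ref{sec:skew}, the group $M$ has four generators. Since $|\Sel|=16$, every character $M\to\{\pm1\}$ factors through $\Sel$. Let $\epsilon$ be a non-square constant, and let $f$ have odd valuation exactly on $T$. There are elliptic involutions with squares $\epsilon$, $f$ and $\epsilon f$. Each acts on the six cosets of $\Gamma$ as an odd permutation. But the product of their norms is a square, because $-1$ is a square in $\bF_5$. This is a contradiction.
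\end{proof}

From now until \S\ref{sec:swap} we assume $\chi(\Gamma)=1$. The group $\PGL_2(\bF_r)$ permutes the rational places arbitrarily for $r=2,3$. So there are three cases, one for each row of Theorem~\ref{B}:
\begin{center}
\begin{tabular}{lccc}
 & $F$ & $R$ & $S$\\ \hline
(a) & $\bF_2(z)$ & $1,\zeta$ & $0,\infty$\\
(b) & $\bF_2(z)$ & $0,\infty$ & $1,\zeta$\\
(c) & $\bF_3(z)$ & $0,\infty$ & $1,-1$
\end{tabular}
\end{center}
They are pairwise incommensurable by Proposition~\ref{prop:arith}. In each case the set $X=M/\Gamma$ has eight elements.

\subsection{Characteristic $2$}
\begin{thm}\label{thm:two}
In cases \textup{(a)} and \textup{(b)}, the only freely acting subgroup of index $8$ in $M$ is $M^1$. It is torsion-free in case \textup{(a)} and has $3$-torsion in case \textup{(b)}. In both cases $h^1(\cO)=0$.
\end{thm}
\begin{proof}
By \eqref{eq:sel} the index of $M^1$ is $8$. It has no involutions, since $x^2=1$ implies $x=1$ in $D$. Any other torsion element has order $3$ and generates $\bF_4F$, in which $\zeta$ splits. Such an element does not exist in case (a), and is not elliptic in case (b). So $M^1$ acts freely. Now let $\Gamma$ be any freely acting subgroup of index $8$. No involution of $M$ has a fixed point on $X$.

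\emph{Case} (a). We use the presentation of $M$ in \cite[\S3.6]{Ru}. It has generators $b_1,b_2,c_1,c_2,d$, where $c_1,c_2,d$ generate an elementary abelian group $V$ of order $8$, and
\[
(db_1)^2=(db_2)^2=b_1b_2c_1b_2=b_1c_2b_1b_2^{-1}=1 .
\]
Put $e_i=db_i$, $u=c_1d$ and $v=c_2d$. Then $M$ is generated by $V=\langle d,u,v\rangle$ and the involutions $e_1,e_2$, and
\begin{equation}\label{eq:rel2}
e_2=e_1ve_1,\qquad de_1d=e_2ue_2 .
\end{equation}
The group $V$ acts regularly on $X$. We claim that $e_1=u$ and $e_2=v$ on $X$. This determines the action, and so gives $\Gamma=M^1$.

We compute in the symmetric group of $X$. By \eqref{eq:rel2}, the claim holds if $e_1$ commutes with $v$, or if $e_2$ commutes with $u$. Assume that neither happens. In a product of two fixed-point-free involutions, the cycle lengths occur in equal pairs. So each of $e_1v$ and $e_2u$ has order $3$ or $4$.

If $(e_1v)^4=1$, then $e_2=e_1ve_1$ commutes with $v$. So does $e_1=de_2ue_2d$, a contradiction. The case $(e_2u)^4=1$ is excluded in the same way. If both orders are $3$, then $e_2=ve_1v$ and $de_1d=ue_2u$, so $duv$ commutes with $e_1$. It therefore preserves the fixed set of $e_1v$, which has the form $\{\xi,v\xi\}$. By regularity $duv\in\{1,v\}$, which is false. This proves the claim.

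The lattice of \cite{Ru} is thus $M^1$. Its abelianization is $\bZ/15\bZ$ by \cite[\S3.6]{Ru}, so $h^1(\cO)=0$ by Proposition~\ref{prop:inv}(3).

\emph{Case} (b). We use \S\ref{sec:skew} with $\bF_4=\bF_2(\omega)$. Put
\[
s=[\Pi],\quad a=[1+\Pi],\quad b=[1+\Pi+\Pi^2],\quad \rho=[\bar\omega].
\]
The group $V=\langle s,a,b\rangle$ is elementary abelian of order $8$, and $\Delta=\langle s,\rho\rangle$. The five neighbours of $o$ in direction $\zeta$ are reached by the three $\Delta$-conjugates of $b$ and the two $\Delta$-conjugates of $[1+\omega z]$. The identity
\[
(1+\Pi)(1+\omega\Pi^2)=(1+\omega\Pi+\Pi^2)(1+\bar\omega\Pi)
\]
says that $[1+\omega z]=a\rho b\rho a\rho$. Hence $M=\langle V,\rho\rangle$, and $y=a\rho b\rho a$ commutes with $\rho$. Also, the normal closure of $\rho$ has index at most $8$ and lies in $M^1$, so it equals $M^1$.

Suppose that $\rho$ acts non-trivially on $X$. The fixed-point-free involution $s$ inverts $\rho$. So $\rho$ has two $3$-cycles, exchanged by $s$, and its fixed set is an $s$-orbit $Z$. Since $V$ acts regularly, the other $s$-orbits are $aZ$, $bZ$ and $abZ$. The two cycles run through these in opposite orders. Hence there is $\xi\in aZ$ with $\rho\xi\in bZ$. Then $a\xi\in Z$, but $y(a\xi)=a\rho b\rho\xi\in aZ$. This is impossible, because $y$ preserves $Z$. Thus $M^1$ acts trivially on $X$, and $\Gamma=M^1$.

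Finally, $M^1\cap\ker\pi_0$ is torsion-free, normal and of index $3$ in $M^1$. As $M^1$ is generated by elements of order $3$, Proposition~\ref{prop:inv}(3) gives $h^1(\cO)=0$.
\end{proof}

\subsection{Characteristic $3$}
In case (c) we use \S\ref{sec:skew} with $\bF_9=\bF_3(i)$, $i^2=-1$ and $\delta=1+i$. The group $M$ is generated by
\[
\sigma=[\Pi],\quad \tau=[\delta\Pi],\quad a=[1+\Pi],\quad b=[1+\delta\Pi].
\]
Here $\Delta=\langle\sigma,\tau\rangle$ has order $8$, and its centre is generated by $c=(\sigma\tau)^2=[i]$. Multiplying out gives
\begin{equation}\label{eq:rel3}
\sigma a\sigma=a,\quad \tau b\tau=b,\quad cac=a^{-1},\quad cbc=b^{-1},
\end{equation}
as well as
\[
u_1:=\sigma a^{-1}b=[(1-\delta z)\Pi-iz],\qquad u_2:=\tau ba=[(\delta-z)\Pi+iz].
\]
The last two quaternions have squares $z-z^3$ and $z^3-z$. So $c,u_1,u_2$ are elliptic involutions.

We also need two ring automorphisms of $D$ that preserve $M$. The first, $\phi$, is given by $\Pi\mapsto\delta\Pi$ and $\alpha\mapsto\bar\alpha$. It induces $z\mapsto-z$ and exchanges $\sigma$ and $\tau$. The second, $\psi$, is given by $\Pi\mapsto\Pi^{-1}$ and $\alpha\mapsto\alpha$. It induces $z\mapsto 1/z$ and exchanges $\pi_0$ and $\pi_\infty$.

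The homomorphism $\pi=(\pi_0,\pi_\infty)\colon M\to\Delta\times\Delta$ is the diagonal on $\Delta$, and sends $a$ to $(1,\sigma)$ and $b$ to $(1,\tau)$. In particular it is surjective.

\begin{lem}\label{lem:kernel}
The kernel of $\pi$ is the normal closure of $b^2$.
\end{lem}
\begin{proof}
We show that the quotient by this normal closure has order at most $64$. In the quotient, put $\sigma'=\sigma a^{-1}$, $\tau'=\tau b$ and $e=a^2=\sigma'^{-2}$. Then $\sigma'$ commutes with $a$, and the involution $\tau'$ commutes with $b$. The relations $u_1^2=u_2^2=1$ say that $b$ inverts $\sigma'$ and that $\tau'$ inverts $a$. Hence $b$ and $\tau'$ both invert $e$, so $\tau$ commutes with $e$. So does $\sigma$, and therefore $c$. But $c$ inverts $e$. Thus $e^2=1$, and $e$ is central.

The commutators of $\sigma',\tau'$ with $a,b$ lie in $\langle e\rangle$. So $(\sigma'\tau')^2$ commutes with $a$ and $b$, and $c=(\sigma'a\tau'b)^2$ acts on $\langle a,b\rangle$ as conjugation by $(ab)^2$. Since $c$ commutes with $b$, the element $(ab)^2$ commutes with $b$ and hence with $a$. So $c$ commutes with $a$, and $e=1$.

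The quotient is now generated by the commuting dihedral groups $\langle a,b\rangle$ and $\langle\sigma',\tau'\rangle$. In the first, $(ab)^2$ is central, so $(ab)^4=1$. Then $(\sigma\tau)^4=1$ gives $(\sigma'\tau')^4=1$.
\end{proof}

\begin{lem}\label{lem:eight}
An action of $M$ on a set $X$ of eight points, in which $c,u_1,u_2$ have no fixed points, factors through $\pi$.
\end{lem}
\begin{proof}
Consider the involutions $x_1=\sigma ca$, $x_2=ca$, $y_1=cb$ and $y_2=\tau cb^{-1}$, and write $y=y_1$. By \eqref{eq:rel3}, $y$ commutes with $\tau$, and
\[
y_2=\tau cyc,\qquad x_1x_2=\sigma,\qquad x_jy_j=u_j .
\]
Hence, for $j=1,2$:
\begin{equation}\label{eq:star}
x_j\text{ commutes with }\sigma\text{ and }y_j,\qquad x_j\xi\ne y_j\xi\ \text{ for all }\xi\in X.
\end{equation}
By Lemma~\ref{lem:kernel}, it suffices to show that $y$ commutes with $c$ on $X$. Our conditions are symmetric in the two indices, and are invariant under relabelling $X$ by a permutation that commutes with $\Delta$. In particular we may replace $y$ by $\tau y=cy_2c$.

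As $c$ has no fixed point, either $\Delta$ acts regularly, or it has two orbits of size $4$. Each such orbit contains two fixed points of exactly one of $\sigma,\tau$. After twisting the action by $\phi$, which permutes the classes of elliptic involutions with squares $\pm(z^3-z)$, we may assume that $\sigma$ has at most two fixed points. (Indeed $\phi(u_1)=\tau b^{-1}a^{-1}$ and $\phi(u_2)=\sigma a^{-1}b$ are conjugate to $u_2$ and $u_1$.) We call the $2$-cycles of a permutation its \emph{edges}.

\emph{Step 1: $\sigma$ has two fixed points.} Label $X$ so that
\[
\sigma=(12)(0'1')(2'3'),\qquad \tau=(01)(23)(1'2'),\qquad c=(03)(12)(0'3')(1'2').
\]
Each $x_j$ preserves the fixed set $\{0,3\}$ of $\sigma$. If $y_j$ fixed exactly one of $0,3$, then $x_j$ would fix that point too, contrary to \eqref{eq:star}. For $j=1$ this says that $y(0)=0$ if and only if $y(3)=3$. For $j=2$ it says that $y(3)=2$ if and only if $y(0)=1$. There are only three $\tau$-edges. So $y$ fixes both edges $\{0,1\},\{2,3\}$ pointwise, flips both, or exchanges them. In each case $y$ commutes with $c$.

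\emph{Step 2: three obstructions when $\sigma$ has no fixed point.} Consider the graph on $X$ formed by the $\sigma$-edges and the $y$-edges. Its components are cycles and paths, and the ends of the paths are the fixed points of $y$. The permutation $x_1$ acts on this graph, and by \eqref{eq:star} it reverses any path that it preserves.
\begin{enumerate}
\item[(i)] There is no path with $8$ vertices, nor exactly one path with $4$ vertices. Otherwise $x_1$ would flip the middle edge, which is a $y$-edge, contrary to \eqref{eq:star}.
\item[(ii)] On a path with $6$ vertices, $x_2=\sigma x_1$ fixes the two middle vertices and no others. By \eqref{eq:star}, $y_2$ sends a middle vertex to the other middle vertex or off the path.
\item[(iii)] If $y_2=y$, then $\sigma=x_1x_2$ commutes with $y$.
\end{enumerate}
Assume from now on that $y$ does not commute with $c$.

\emph{Step 3: $\Delta$ has two orbits.} Label $X$ so that $\sigma=(01)(23)(0'1')(2'3')$ and $\tau=(12)(1'2')$, with $c$ as in Step~1. The permutation $y$ preserves $\{1,2,1',2'\}$, and commutes there with $c=\tau$. So it acts on $\{0,3,0',3'\}$ as a transposition between the two orbits, which we may take to be $(00')$. Up to $y\mapsto\tau y$ there are three possibilities, and each is obstructed:
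\begin{center}
\begin{tabular}{ll}
$y$ & obstruction\\ \hline
$(00')$ & (i), path $1\,0\,0'\,1'$\\
$(00')(11')(22')$ & (i), path $3\,2\,2'\,3'$\\
$(00')(12)$ & (ii), path $3\,2\,1\,0\,0'\,1'$ and $y_2(0)=0$
\end{tabular}
\end{center}

\emph{Step 4: $\Delta$ acts regularly.} Take $X=\bZ/8\bZ$, with
\[
\sigma=(01)(23)(45)(67),\qquad \tau=(12)(34)(56)(70),\qquad c\xi=\xi+4 .
\]
We may relabel by $\xi\mapsto\xi+2$ and $\xi\mapsto1-\xi$. We sort $y$ by its action on the four $\tau$-edges, which are arranged in a cycle.
\begin{itemize}
\item If $y$ preserves every edge, it flips one, three, or two adjacent edges. This gives rows 1 and 2 below.
\item If $y$ exchanges only two opposite edges, it flips exactly one of the others. This gives row 3.
\item If $y$ exchanges only two adjacent edges, we may take $y$ to be $(13)(24)$ times flips of $0$, $1$ or $2$ of the other edges. This gives rows 4, 5 and, after $y\mapsto\tau y$, row 6.
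\item If $y$ exchanges the edges in two pairs, these are adjacent pairs, and the two exchanges are not conjugate by $c$. This gives row 7.
\end{itemize}
\begin{center}
\begin{tabular}{lll}
 & $y$ & obstruction\\ \hline
1 & $(12)$ & (i), path $0\,1\,2\,3$\\
2 & $(12)(34)$ & (iii), $\sigma y(1)=3$ and $y\sigma(1)=0$\\
3 & $(15)(26)(34)$ & (i), path $0\,1\,5\,4\,3\,2\,6\,7$\\
4 & $(13)(24)$ & (ii), path $0\,1\,3\,2\,4\,5$ and $y_2(2)=1$\\
5 & $(13)(24)(56)$ & (i), path $0\,1\,3\,2\,4\,5\,6\,7$\\
6 & $(14)(23)$ & (i), path $0\,1\,4\,5$\\
7 & $(13)(24)(50)(67)$ & (iii), $\sigma y(1)=2$ and $y\sigma(1)=5$
\end{tabular}
\end{center}
All possibilities are obstructed, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:three}
In case \textup{(c)}, the freely acting subgroups of index $8$ in $M$ form $32$ conjugacy classes and nine equivalence classes. The only torsion-free ones are the equivalent groups $\ker\pi_0$ and $\ker\pi_\infty$.
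\end{thm}
\begin{proof}
By Lemma~\ref{lem:eight}, such a subgroup is $\pi^{-1}(H)$ with $H\le\Delta\times\Delta$ of order $8$. Moreover $H$ avoids the conjugacy classes of
\begin{equation}\label{eq:bad}
\pi(c)=(c,c),\qquad \pi(u_1)=(\sigma,\tau),\qquad \pi(u_2)=(\tau,\sigma).
\end{equation}

This condition is also sufficient. By Lemma~\ref{lem:ell}, an elliptic element has a power that is an elliptic involution $[x]$. Here $x^2=f\in\Sel$ is a non-square at all four rational places. A function with odd valuation at exactly two of them is $\pm z$ after a change of coordinate, and is then a square at one of the other two. So $f$ is $-1$ or $\pm(z^3-z)$. If $f=-1$, both components of $\pi[x]$ are involutions of even degree in $\Pi$, so $\pi[x]=(c,c)$. Otherwise they have the form $[\alpha\Pi]$, where $\alpha\bar\alpha$ is the lowest or the highest coefficient of $f$. These coefficients have opposite signs, so $\pi[x]$ is conjugate to $(\sigma,\tau)$ or $(\tau,\sigma)$.

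We now list the groups $H$. Put $\bar\Delta=\Delta/\langle c\rangle$, and let $\bar H$ be the image of $H$ in $\bar\Delta\times\bar\Delta$. If $H$ met the centre trivially, no component of an element of $H$ would have order $4$, and $|H|=|\bar H|\le4$. So $H$ contains exactly one of $(c,1)$ and $(1,c)$. These two cases are exchanged by $\psi$, and we assume $(c,1)\in H$. Then $|\bar H|=4$, and no second component has order $4$. So the second projection of $\bar H$ is $1$, $\langle\bar\sigma\rangle$ or $\langle\bar\tau\rangle$.
\begin{itemize}
\item If it is trivial, then $H$ is the graph of one of the four homomorphisms $\Delta\to\langle c\rangle$. These graphs are normal subgroups, and form three orbits under $\phi$.
\item If it is $\langle\bar\sigma\rangle$, then $\bar H$ is a plane in $\bar\Delta\times\langle\bar\sigma\rangle\cong\bF_2^3$, different from $\bar\Delta\times1$ and not containing $(\bar\tau,\bar\sigma)$. There are $7-1-3=3$ such planes. Each has four lifts $H/\langle(c,1)\rangle$ to the elementary abelian group $\bar\Delta\times\langle\sigma,c\rangle$. They form two conjugacy classes: in one the second projection of $H$ has order $2$, and in the other it is $\langle\sigma,c\rangle$. This gives six classes.
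\item The automorphism $\phi$ exchanges these six classes with the six for $\langle\bar\tau\rangle$.
\end{itemize}
In total there are $2(4+6+6)=32$ conjugacy classes, forming $3+6=9$ orbits under $\phi$ and $\psi$.

By Proposition~\ref{prop:arith}, an equivalence is induced by a ring automorphism of $D$ preserving $S$. On $F$ it is one of the maps $z\mapsto\pm z^{\pm1}$. So it is a product of $\phi$, $\psi$ and conjugation by some $\gamma\in G$. By Propositions~\ref{prop:arith} and~\ref{prop:alg}, none of our lattices preserves an edge of $\cT_w$ for $w\notin T$. Each therefore fixes only the vertex of $\fO$, and so $\gamma\in M$. Hence there are exactly nine equivalence classes.

Finally, the list shows that $H$ is $\Delta\times1$, or contains a conjugate of $(s,c)$, $(c,s)$ or $(s,s)$ with $s\in\{\sigma,\tau\}$. Up to conjugacy, these are the images of the involutions $x_1,y_2,x_2,y_1,\sigma,\tau$. So $\pi^{-1}(H)$ has torsion unless it is $\ker\pi_\infty$. That group is torsion-free, since it embeds in a pro-$3$ group and $M$ has no $3$-torsion.
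\end{proof}

\subsection{The Picard schemes in characteristic $3$}\label{sec:pic}
\begin{prop}\label{prop:pic}
Let $\Gamma=\pi^{-1}(H)$ be as above, with $(c,1)\in H$, and let $H_2$ be the second projection of $H$. Then $h^1(\cO)$ is $2$ if $H_2=1$, is $1$ if $H_2$ is generated by a reflection, and is $0$ if $c\in H_2$.
\end{prop}
\begin{proof}
Put $\Gamma_1=\pi^{-1}\langle(c,1)\rangle$, so that $M/\Gamma_1=\bar\Delta\times\Delta$. Let $W_0$ be the two-dimensional reflection representation of the second factor over $\bF_3$. We claim that $\Hom(\Gamma_1,\bF_3)\cong W_0$. Then $\Hom(\Gamma,\bF_3)=W_0^{H_2}$. As $\Gamma_1$ is torsion-free and normal of index $4$ in $\Gamma$, Proposition~\ref{prop:inv}(3) gives the result.

An element of $\ker\pi_\infty$ has a representative $1+\beta\Pi^{-1}+\cdots$, and sending it to $\beta\in\bF_9$ is a homomorphism. It is non-zero on $a^2\in\Gamma_1$, so $\Hom(\Gamma_1,\bF_3)\ne0$.

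The simple $\bF_3[\bar\Delta\times\Delta]$-modules $W$ are absolutely simple and self-dual. The multiplicity of $W$ in $\Hom(\Gamma_1,\bF_3)$ is therefore $\dim H^1(M,W)$. Represent a class by a cocycle vanishing on the $2$-group $\Delta\le M$, and let $A$ and $A'$ be its values on $a$ and $b$. The elements $\sigma a^{-1}$ and $\tau b^{-1}$ act on $W$ by signs $\epsilon$ and $\epsilon'$. The relations \eqref{eq:rel3} and $u_1^2=u_2^2=1$ give
\begin{gather*}
aA=\epsilon A,\qquad cA=-\epsilon A,\qquad bA'=\epsilon'A',\qquad cA'=-\epsilon'A',\\
(1+\epsilon b)(A'-A)=0,\qquad (1+\epsilon'a)(A'+\epsilon'A)=0 .
\end{gather*}

Let $\dim W=2$. Then $c=-1$, and $a,b$ are reflections without a common eigenvector. By the second line, $A=0$ if and only if $A'=0$. So a non-zero cocycle forces $\epsilon=\epsilon'=1$, that is, $W=W_0$. It is determined by $A'$, which lies on the fixed line of $b$.

Let $\dim W=1$, so that $c=1$. If $A\ne0$ then $\epsilon=a=-1$, and if $A'\ne0$ then $\epsilon'=b=-1$. If $A\neq0=A'$, the second line gives $\epsilon'=b=1$, and symmetrically if $A=0\neq A'$. If both are non-zero, it gives $A=A'$. In each case $\sigma$ and $\tau$ act trivially, and the cocycle is a coboundary. This proves the claim.
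\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition~\ref{prop:alg} and Theorems~\ref{thm:two} and~\ref{thm:three} give $1+1+9$ lattices. By Proposition~\ref{prop:inv} their quotients are fake quadrics, and $p_g=h^1(\cO)$ because $\chi(\cO)=1$. Among the nine classes of Theorem~\ref{thm:three}, one has $H_2=1$, three have $H_2$ generated by a reflection, and $2+3$ have $c\in H_2$. So Proposition~\ref{prop:pic} completes the table. The lattice of \cite{SV} is torsion-free, and must therefore be the one with $H_2=1$.
\end{proof}

\subsection{Lattices that interchange the factors}\label{sec:swap}
\begin{proof}[Proof of Theorem \ref{C}]
The surface $X_{\Gamma^0}$ is an \'etale double cover of a fake quadric, so $\chi(\Gamma^0)=2$ and Proposition~\ref{prop:alg} applies. The two places of $S$ have the same degree, hence are rational. Cases (1) and (2) of that proposition give the classes (a) and (c). In case (3) we may take $S=\{0,\infty\}$ and $R=\{1,\fp\}$. By Proposition~\ref{prop:arith}, an element of $\Gamma\setminus\Gamma^0$ induces an automorphism $\nu$ of $F$ that exchanges $0$ and $\infty$ and preserves $R$. So $\nu(z)=1/z$. The only quadratic place fixed by $\nu$ is $z^2+1$.

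Conversely, take these data with $U=\emptyset$, so that $\chi(M)=\frac12$ and $|\Sel|=16$. Since $\nu$ preserves $R$ and $h=1$, it lifts to a ring automorphism $\theta$ of $D$ preserving $\fO$. Identify $F_0$ and $F_\infty$ with $K=\bF_3\prr t$ compatibly with $\nu$. Then $\theta$ becomes an element of $\PGL_2(K)\wr\bZ/2\bZ$ that interchanges the factors and normalizes $M$. The norm class $\mu$ of $\theta^2\in M$ lies in
\[
\Sel^\nu=\langle-1,\,z,\,z^2+1\rangle .
\]
In this group, only $z(z^2+1)$ is a non-square at all four places of $T$. Indeed $\pm1$ and $\pm z$ are squares at $\fp$, the function $z^2+1$ is a square at $0$, and $-(z^2+1)$ and $-z(z^2+1)$ are squares at $1$. So an elliptic involution with norm in $\Sel^\nu$ has norm $\mu_0=-z(z^2+1)$.

Multiplying $\theta$ by an element of $M$ of norm $z-1$ multiplies $\mu$ by $-z$. We may therefore assume $\mu\ne\mu_0$. Choose a subgroup of order $4$ in $\Sel^\nu$ that contains $\mu$ but not $\mu_0$, and let $\Gamma^0\le M$ be its preimage. Then $\chi(\Gamma^0)=2$. By Lemma~\ref{lem:ell}, $\Gamma^0$ acts freely on $\Omega$.

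The set $\Gamma=\Gamma^0\cup\theta\Gamma^0$ is a group. If $\gamma\in\theta\Gamma^0$ had a fixed point, then $\gamma^2=1$. By Galois descent, $D$ would come from a quaternion algebra over $F^\nu$. It would then split at the place $1$, which has local degree $2$ over $F^\nu$. This is false, so $\Gamma$ acts freely. By Proposition~\ref{prop:inv} for $\Gamma^0$, the quotient $\Gamma\backslash\Omega$ is a fake quadric.
\end{proof}

\end{document}
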